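\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fin}{\hfill$\Box$}
\begin{document}

\title{The $q$-central limit theorem for $q<1$ under scrutiny}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $q$-central limit theorem was expected to extend to $q<1$, with compactly supported $q$-Gaussians as attractors. We prove that its hypothesis cannot be met. For $0<q<1$, not even two nondegenerate variables are $q$-independent. For $q<0$, no infinite identically distributed sequence is. We also exclude asymptotic $q$-independence, and find all the exponents with which exchangeable sums can approach a $q$-Gaussian with $q\le2$. Finally, with a modified transform, we obtain a nonvacuous limit theorem for every $q<1$.
\end{abstract}

\maketitle

In his reply \cite{T} to Dauxois \cite{D}, Tsallis discussed two models of strongly correlated variables, the discrete {\it MTG model} \cite{MTG} and the continuous {\it TMNT model} \cite{TMNT}. Hilhorst and Schehr \cite{HS} had shown that their limit laws, although very close to $q$-Gaussians with $q<1$, are not $q$-Gaussians. Tsallis expected the $q$-central limit theorem ($q$-CLT) of \cite{UTS} to extend to $q<1$. He inferred that the two models are only almost $q$-independent, and asked what they lack in order to be exactly so.

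The question matters because $q$-independence was proposed as the general explanation of $q$-Gaussian limits. For $q>1$, later work has concentrated on the inversion of the $q$-Fourier transform \cite{H,UT,SLHT}, and Hilhorst \cite{H} asked whether the hypothesis of the theorem can be met in a nontrivial way. For $q<1$, the closest result is that of Umarov and Queir\'os \cite{UQ}: the transform of a $q$-Gaussian is not a $q'$-Gaussian unless $q=1/2$ or $2/3$. This concerns one family of densities, and does not decide whether $q$-independent variables exist or what their sums do. Those authors also asked for an alternative transform (see \cite{NU} for one proposal). Compactly supported $q$-Gaussian limits have meanwhile been obtained without $q$-independence, from exchangeable models \cite{RST,HTT} and from variance feedback \cite{BO}.

We show here that {\it no} change of the two models can make them $q$-independent. {\it For every $q<1$ other than $q=0$, there is no nondegenerate, identically distributed, $q$-independent sequence, of any of the three types of \cite{UTS}.} This is the content of Theorems 1 and 2; the value $q=0$ is a trivial exception. Theorems 3 and 4 exclude two natural ways of repairing the theory, and Theorem 5 gives one that works. We proceed point by point.\\

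(i) We begin with the definitions. For $q\ne1$ put $b=1/(1-q)$ and $e_q^w=(1+w/b)^b$, with the principal power. A $q$-Gaussian has density proportional to $(1-\beta x^2/b)_+^b$, with $\beta>0$. If $X$ has density $f$, its $q$-Fourier transform \cite{UTS,UQ} is
\begin{equation}\label{F}
F_q[X](\xi)=\int_{f>0}f(x)\,e_q^{\,i\xi xf(x)^{q-1}}dx=\E(1+i\xi Y)^b,
\qquad Y=(1-q)Xf(X)^{q-1}.
\end{equation}
The passage to the variable $xf(x)^{q-1}$ is Hilhorst's \cite{H}. For discrete $X$, $f$ is the mass function and the integral is a sum. Our proofs use only the last expression in (\ref{F}), so they cover both cases. For $q<1$, absolute convergence means $\E|Y|^b<\infty$. This holds for every compactly supported density and every finitely valued variable, and it is understood whenever a transform is written. For densities and $\lambda>0$,
\begin{equation}\label{scale}
F_q[\lambda X](\xi)=F_q[X](\lambda^{2-q}\xi).
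\end{equation}

Let $S_N=X_1+\dots+X_N$ and $q_1=(1+q)/(3-q)$, so that $1/(1-q_1)=b+\frac12$. With $x\otimes_ry=(x^{1-r}+y^{1-r}-1)^{1/(1-r)}$, {\it $q$-independence} is the relation
\[
F_q[S_N]=F_s[X_1]\otimes_r\dots\otimes_rF_s[X_N].
\]
Types I, II and III correspond to $(s,r)=(q,q)$, $(q,q_1)$ and $(q_1,q_1)$. We label them by $q$, as in \cite{UT}; in \cite{UTS} they are labelled by $r$. Put $c=1/(1-r)$ and $d=1/(1-s)$, so that $0<b\le d\le c$ when $q<1$. The relation reads
\begin{equation}\label{ind}
F_q[S_N](\xi)^{1/c}-1=\sum_{j=1}^N\bigl(F_s[X_j](\xi)^{1/c}-1\bigr).
\end{equation}
A sequence is $q$-independent if (\ref{ind}) holds for every $N\ge2$. We shall only assume it on some interval $0<\xi<\delta$, which may depend on $N$. All transforms are close to $1$ there, so conventions about branches and cut-offs play no role.

The definition in \cite{UTS} first subtracts from each summand its escort mean. The summands in (\ref{ind}) are therefore {\it centered}: $\int xf(x)^s\,dx=0$, with absolute convergence. Equivalently, the variable $Y$ in $F_s[X_j]=\E(1+i\xi Y)^d$ is integrable and has mean zero. A centered nondegenerate variable takes both signs with positive probability.\\

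(ii) The main obstruction comes from complex zeros. Their number turns out not to depend on the distribution.

{\bf Lemma.} {\it Let $b>1$, and let $Y$ be a nonconstant real variable with $\E|Y|^b<\infty$. Then $\Phi(\xi)=\E(1+i\xi Y)^b$ is holomorphic in $\Pi=\{\mathrm{Re}\,\xi>0\}$ and has there exactly $k=\lceil(b-1)/2\rceil$ zeros, counted with multiplicity. In particular $1\le k<b$.}

{\it Proof.} The map $z=i/\xi$ sends $\Pi$ onto the upper half-plane, and
\begin{equation}\label{M}
\Phi(\xi)=z^{-b}M(z),\qquad M(z)=\E(z-Y)^b,
\end{equation}
with arguments in $[0,\pi]$. By dominated convergence, $M$ is holomorphic in the open half-plane, continuous in the closed one, and $M(z)/z^b\to1$ uniformly as $|z|\to\infty$. For real $x$,
\[
M(x)=\E(x-Y)_+^b+e^{i\vartheta}\,\E(Y-x)_+^b,\qquad
\vartheta=\pi b-2\pi k\in(-\pi,\pi].
\]
The two expectations never vanish together, because $Y$ is not constant.

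Suppose that $b$ is not an odd integer, so that $|\vartheta|<\pi$. Then $M(x)$ is nonzero and stays in the convex sector spanned by $1$ and $e^{i\vartheta}$. As $x$ runs from $-\infty$ to $+\infty$, its argument therefore changes by $-\vartheta$. Along a large upper semicircle it changes by $\pi b+o(1)$. The total is $2\pi k$, and the argument principle gives $k$ zeros.

If $b=2k+1$, then $M$ is a real polynomial of degree $b$ with $M'(x)=b\,\E(x-Y)^{b-1}>0$. It has one simple real zero, and hence $k$ zeros in the upper half-plane. Finally, $k<(b+1)/2<b$. \fin\\

(iii) We can now dispose of the range $0<q<1$. Neither identical distributions nor finite variances are needed.

{\bf Theorem 1.} {\it Let $0<q<1$ and $N\ge2$, and let each of $X_1,\dots,X_N$ take both signs with positive probability. Whatever their joint law, (\ref{ind}) holds on no interval $(0,\delta)$, for any of the three types.}

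{\it Proof.} Suppose that it holds. Write $\Phi_0=F_q[S_N]$, $\Phi_j=F_s[X_j]$ for $j\ge1$, and $u_j=\Phi_j^{1/c}$. The variable $Y$ associated with $X_j$ takes both signs, and $d>1$. By the Lemma, each of $\Phi_1,\dots,\Phi_N$ has the same number $k$ of zeros in $\Pi$, and $1\le k<d\le c$.

Choose a rectangle in $\Pi$ that encloses all these zeros. We may let its left side pass through an arbitrarily small $\xi_0\in(0,\delta)$, and let its boundary avoid the countably many zeros of $\Phi_0$. Let it enclose $k_0\ge0$ zeros of $\Phi_0$. By the identity theorem,
\[
u_1+\dots+u_N=u_0+N-1
\]
in a complex neighbourhood of $\xi_0$. Continue this identity analytically once around the rectangle, counterclockwise. Every $u_j$ with $j\ge1$ is multiplied by the same factor $\omega=e^{2\pi ik/c}\ne1$, and $u_0$ is multiplied by $\omega_0=e^{2\pi ik_0/c}$. Thus $\omega(u_1+\dots+u_N)=\omega_0u_0+N-1$ as well. Eliminating the sum gives
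\begin{equation}\label{mono}
(\omega-\omega_0)\,u_0=(1-\omega)(N-1).
\end{equation}
The right side is nonzero, so $u_0$ is constant near $\xi_0$. Hence $\Phi_0$ is constant in $\Pi$, and $\xi\downarrow0$ shows that it equals $1$. Then $u_0=1$ and $\omega_0=1$, and (\ref{mono}) becomes $N=0$, which is absurd. \fin\\

(iv) For $q<0$ the transform $F_q$ has no zeros in $\Pi$, and a different argument is needed. It also applies to type I when $2<q<3$, a range included in the abstract of \cite{UTS} although not in its theorems.

{\bf Theorem 2.} {\it For $q<0$, there is no infinite sequence of identically distributed, centered, nondegenerate variables that is $q$-independent of type I, II or III. The same holds for type I when $2<q<3$.}

{\it Proof.} In all these cases $0<|b|<1$ and $0<b/c\le1$. For real $\xi$, the argument of $(1+i\xi Y)^b$ is at most $|b|\pi/2$ in absolute value. With $\Phi(\xi)=\E(1+i\xi Y)^b$ and $C=1/\cos(b\pi/2)$, this gives
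\begin{equation}\label{W}
W(\xi)/C\le\mathrm{Re}\,\Phi(\xi)\le|\Phi(\xi)|\le W(\xi),
\qquad W(\xi)=\E(1+\xi^2Y^2)^{b/2}.
\end{equation}
For $0<\xi\le\eta$ we have $W(\eta)\le(\eta/\xi)^bW(\xi)$ if $b>0$, and the reverse inequality if $b<0$. In both cases,
\begin{equation}\label{doubling}
|\Phi(\eta)|^{1/c}\le C^{1/|c|}\,\frac{\eta}{\xi}\,|\Phi(\xi)|^{1/c}.
\end{equation}

Suppose that a sequence as in the statement exists. By (\ref{W}), each $U_N=F_q[S_N]^{1/c}$ is analytic on $(0,\infty)$. Put $\psi=(U_2-1)/2$. By (\ref{ind}), $U_N=1+N\psi$ near zero, and hence on all of $(0,\infty)$. Apply (\ref{doubling}) to $F_q[S_N]$, divide by $N$ and let $N\to\infty$:
\[
|\psi(\eta)|\le C^{1/|c|}\,\eta\,\frac{|\psi(\xi)|}{\xi},\qquad0<\xi\le\eta .
\]
Near zero, $\psi=F_s[X_1]^{1/c}-1$. For the variable $Y$ associated with $X_1$ and for $\xi\le1$, the quotient $|(1+i\xi Y)^d-1|/\xi$ is bounded by $|d|\,|Y|\max\{1,(1+|Y|)^{d-1}\}$, which is integrable. Since $\E Y=0$, dominated convergence gives $\psi(\xi)=o(\xi)$.

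Letting $\xi\downarrow0$, we find $\psi\equiv0$, that is, $F_q[S_N]\equiv1$. By (\ref{W}), the function $W$ associated with $S_N$ stays in $[1,C]$. But unless $S_N=0$ almost surely, $W$ is unbounded if $b>0$ and smaller than $1$ if $b<0$. Hence $S_2=S_3=0$, and $X_3=0$ is degenerate. \fin\\

(v) The restrictions in these theorems are necessary. At $q=0$ we have $F_0[X]=1+i\xi\,\E Y$, which equals $1$ for every symmetric $X$. Types I and II then hold for all variables with symmetric compactly supported densities whose sums also have such densities. Independent uniform variables qualify, and so do $X_1=X_2=\dots$ with any such density. Thus $0$-independence says nothing about the shape of the limit.

For $q<0$, Theorem 1 fails, and so does Theorem 2 if the escort mean is allowed to be a principal value. Let $p(y)=1/[\pi(1+y^2)]$. For $y>0$ define
\[
x(y)^{b+1}=(b+1)\int_0^yt^bp(t)\,dt,\qquad f(\pm x(y))=\bigl(x(y)/y\bigr)^b,
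\]
with $f=0$ beyond $\pm x(\infty)$, which is finite because $b<1$. Then $f\,dx=p\,dy$ and $xf^{q-1}=y$. So $f$ is a probability density, and the residue at $y=-i$ gives $F_q[X](\xi)=e_q^{\xi}$ for $\xi>0$.

Moreover, $(x/y)^{b+1}=(b+1)\int_0^1t^bp(ty)\,dt$ decreases with $y$, so $f$ is symmetric and unimodal. It is therefore the law of $RU$, with $U$ uniform on $[-1,1]$ and $R>0$ independent of $U$. Let $\Omega$ be uniform on the unit sphere of $\mathbb{R}^3$ and independent of $R$; its projection on any axis has the law of $U$. The triangle inequality allows us to choose unit vectors $v_j$, one after another, with $|v_1+\dots+v_N|=N^{1/(2-q)}$. The variables $X_j=R\,\Omega\cdot v_j$ all have density $f$, and $S_N$ has the law of $N^{1/(2-q)}X_1$. By (\ref{scale}), $F_q[S_N](\xi)=e_q^{N\xi}$, which is (\ref{ind}) of type I.\\

(vi) One might hope that {\it almost} $q$-independence, as suggested in \cite{T}, is enough. Let $q<1$ and $s\ne0$, and let $X_1$ be centered and nondegenerate. Assume the variance condition of \cite{UTS}, which is $\E Y^2<\infty$. Then
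\[
F_s[X_1](\xi)=1-\tfrac12d(d-1)\,\E Y^2\,\xi^2+o(\xi^2).
\]
The $N$-fold $\otimes_r$-product of this function, taken at $\xi/\sqrt N$, therefore tends for small $\xi$ to $(1+\kappa\xi^2)^c$, where $\kappa=-d(d-1)\E Y^2/(2c)\ne0$. For the argument of \cite{UTS} it would suffice that $F_q[S_N](\xi/\sqrt N)$ have the same limit. This too is impossible, whatever the correlations.

{\bf Theorem 3.} {\it Let $b>0$, $c>b/2$ and $\kappa\ne0$, and let $\delta>0$ satisfy $1+\kappa\delta^2>0$. No sequence of functions $\Phi_n(\xi)=\E(1+i\xi Y_n)^b$ converges pointwise on $(0,\delta)$ to $g(\xi)=(1+\kappa\xi^2)^c$. In particular, for $q=1-1/b$,}
\[
\inf_X\ \sup_{0<\xi<\delta}\bigl|F_q[X](\xi)-(1+\kappa\xi^2)^c\bigr|>0 .
\]

{\it Proof.} Suppose that $\Phi_n\to g$. We first show that $g$ extends to a holomorphic function $G$ on $\Pi$ with $G(\xi)=O(|\xi|^b)$ at infinity. If $b$ is an integer, the $\Phi_n$ are polynomials of degree at most $b$, and so is their limit.

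Otherwise put $w_n=\E(1+|Y_n|)^b$. Along a subsequence, the probability measures $w_n^{-1}(1+|y|)^b\,\mathbb{P}(Y_n\in dy)$ converge weakly to a probability measure $\rho$ on the compact line $[-\infty,\infty]$. For $\mathrm{Im}\,z\ge0$, the kernel $K(z,y)=(z-y)^b/(1+|y|)^b$ extends continuously by $K(z,-\infty)=1$ and $K(z,+\infty)=e^{i\pi b}$. By (\ref{M}),
\[
\frac{\Phi_n(\xi)}{w_n}\longrightarrow G_0(\xi)=z^{-b}\int K(z,y)\,\rho(dy),\qquad z=i/\xi .
\]
The function $G_0$ is holomorphic in $\Pi$ and bounded by $\max(1,|\xi|)^b$. The integral is continuous up to the real $z$-axis. At a real point that is not an atom of $\rho$, it has the form $A+e^{i\pi b}B$ with $A,B\ge0$ and $A+B>0$, so it is nonzero. Hence $G_0\not\equiv0$, and $G_0(\xi_1)\ne0$ for some $\xi_1\in(0,\delta)$. It follows that $w_n$ tends to the finite number $w=g(\xi_1)/G_0(\xi_1)$, and we take $G=wG_0$.

The equation $(1+\kappa\xi^2)G'=2c\kappa\xi G$ holds on $(0,\delta)$, and hence in $\Pi$. For real $\xi>|\kappa|^{-1/2}$ it gives $G(\xi)=a|1+\kappa\xi^2|^c$, with $a\ne0$ because $G\not\equiv0$. Since $2c>b$, this contradicts the growth bound. \fin\\

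(vii) One might instead change the definition. Ordinary independence passes to subfamilies, and it determines the law of a sum from the laws of its terms. Under any notion with these two properties, an identically distributed sequence is {\it hereditary}: the law of $\sum_{j\in J}X_j$ depends only on the number of elements of $J$. Exchangeable sequences are hereditary. They include the TMNT model and the scale-invariant (Leibniz rule) models of the MTG kind.

{\bf Theorem 4.} {\it Let $Z$ be a $q$-Gaussian with $q\le2$, and let $H>0$. There exist a hereditary sequence and constants $A_N$ such that $(S_N-A_N)/N^H$ converges in law to $Z$ if and only if
\[
\text{\rm(a) }H=1,\quad\text{or\quad{\rm(b)} }H=\tfrac12\text{ and }q\ge1,\quad
\text{or\quad{\rm(c)} }\tfrac12<H<1\text{ and }H\le\frac{q-1}{3-q}.
\]
If the laws of the sums must also be unchanged when the signs of any of their terms are reversed, then no $H$ is possible for $q<1$.}

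Models for (a) and (b) are known \cite{RST,HTT,VP,HJU}. The passage to block sums below is that of Fortini, Ladelli and Regazzini \cite{FLR}, who relate limits of exchangeable sums to mixtures of stable laws.

{\it Proof.} Put $\nu=(3-q)/(q-1)\ge1$ if $q>1$, and $\nu=\infty$ otherwise. For $p>0$, $\E|Z|^p$ is finite exactly when $p<\nu$.

{\it Necessity.} Permute $X_1,\dots,X_n$ uniformly at random and let $n\to\infty$. Every coordinate has the law of $X_1$, so a subsequence converges in finite-dimensional laws. The limit is an infinite exchangeable sequence whose partial sums have the original laws. We may thus assume exchangeability.

The block sums $(S_{jN}-S_{(j-1)N}-A_N)/N^H$, $j\ge1$, are exchangeable and tight. Along a subsequence they converge to an exchangeable sequence $(Z_j)$ with marginal law that of $Z$. Comparison with the limit of $(S_{kN}-A_{kN})/(kN)^H$ gives constants $a_k$ such that
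\begin{equation}\label{self}
T_k:=Z_1+\dots+Z_k\ \overset{\rm law}{=}\ k^HZ+a_k .
\end{equation}
By de Finetti's theorem, the $Z_j$ are independent with common law $\mu$, conditionally on a random measure $\mu$.

Let $H<\frac12$. The ordinary characteristic functions satisfy $|\varphi_Z(t)|\le\E|\varphi_\mu(tk^{-H})|^k$. For nondegenerate $\mu$ there is $\varepsilon>0$ with $|\varphi_\mu(t)|\le1-\varepsilon t^2$ near zero. So for $t\ne0$ the right side tends to the probability that $\mu$ is degenerate. Letting $t\to0$ shows that this probability is $1$. Then $T_k=kZ_1$, contrary to (\ref{self}).

If $\frac12\le H<1$ and $\nu>1$, taking means in (\ref{self}) gives $a_k=0$. Thus $T_k/k\to0$ in probability, and by the law of large numbers $\mu$ has mean zero almost surely.

Now let $H>\frac12$, $H\ne1$ and $p=1/H<\nu$. These are all the cases with $H>\frac12$ outside (a) and (c). The Marcinkiewicz--Zygmund law states that a sum of $k$ independent copies of a variable with finite $p$-th absolute moment, $0<p<2$, and with mean zero if $p\ge1$, is almost surely $o(k^{1/p})$. Applied conditionally on $\mu$, it gives $T_k/k^H\to0$, again contrary to (\ref{self}).

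If $H=\frac12$ and $q<1$, the conditional CLT shows that $Z$ is a scale mixture of centered Gaussians. Such a variable is zero or unbounded, whereas $Z$ is neither.

For the last assertion only $H=1$ remains. Invariance under sign changes survives the random permutation, and it makes $(Z_1-Z_2+\dots-Z_{2k})/(2k)$ equal in law to a translate of $Z$. But this variable tends to zero by the conditional law of large numbers.

{\it Sufficiency.} For (a), take $X_j=Z$. For (b) and (c), put $p=1/H$. It is enough to find $V\ge0$ with $\varphi_Z(t)=\E e^{-V|t|^p}$. Indeed, let the $\zeta_j$ be independent of each other and of $V$, with characteristic function $e^{-|t|^p}$. Then $X_j=V^{1/p}\zeta_j$ makes $S_N/N^H$ equal in law to $Z$.

In case (b), $Z$ is Gaussian or Student, and this is its usual representation as a Gaussian mixture. In case (c) we have $1\le\nu\le p$. After rescaling, $\varphi_Z(t)\propto t^{\nu/2}K_{\nu/2}(t)$ for $t>0$, where $K_{\nu/2}$ is the modified Bessel function. Hence $-\varphi_Z'(t)\propto t^{\nu/2}K_{\nu/2-1}(t)\propto t^{\nu-1}h(t)$, where
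\[
h(t)=\int_1^\infty e^{-tx}(x^2-1)^{(\nu-3)/2}dx\quad(\nu>1),\qquad h(t)=e^{-t}\quad(\nu=1).
\]
Therefore $-\frac{d}{d\tau}\varphi_Z(\tau^{1/p})\propto\tau^{\nu/p-1}h(\tau^{1/p})$. Both factors are completely monotone, since $\nu/p\le1$ and $1/p\le1$. Thus $\varphi_Z(\tau^{1/p})$ is completely monotone, and Bernstein's theorem provides $V$. \fin

In particular, the exponent $H=1/(4-2q)$ of the $q$-CLT is compatible with heredity only at $q=1$ and $q=3/2$. The anomalous diffusion exponent $H=1/(3-q)$, which corresponds to Eq.~(5) of \cite{T}, is compatible with it, for $q\le2$, only at $q=1$ and $q=2$.\\

(viii) A $q$-CLT for $q<1$ with the scaling of \cite{UTS} must therefore abandon both the transform (\ref{F}) and heredity. We now show that this is enough. Let $\theta$ be a $q$-Gaussian of unit variance, $\alpha=4-2q$, and $m_k=\E|\theta|^{\alpha k}\ge1$. For bounded symmetric $X$ define
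\begin{equation}\label{new}
\Lambda_X(\xi)=\sum_{k\ge0}\frac{(-\xi^2/2)^k}{k!}\,\frac{\E|X|^{\alpha k}}{m_k},
\qquad\widetilde F_q[X](\xi)=e_{q_1}^{\ln\Lambda_X(\xi)} .
\end{equation}
The function $\Lambda_X$ is entire, and $\widetilde F_q$ is defined near $\xi=0$.

This transform obeys (\ref{scale}). It sends $\theta$ to $e_{q_1}^{-\xi^2/2}$, which restores the map from $q$-Gaussians to $q_1$-Gaussians that was shown in \cite{UQ} to fail for $F_q$. At $q=1$, where $m_k=(2k-1)!!$, it is the characteristic function $\E\cos\xi X$. It is also injective, because it determines all moments of the bounded variable $|X|^\alpha$. The type II relation, written with $\widetilde F_q$, is equivalent to
\begin{equation}\label{newind}
\Lambda_{S_N}=\Lambda_{X_1}\cdots\Lambda_{X_N}.
\end{equation}

{\bf Theorem 5.} {\it Let $q<1$.

{\rm(a)} Let the $X_j$ be identically distributed, bounded and nondegenerate. Suppose that every $S_N$ is symmetric and satisfies (\ref{newind}). With $\sigma^2=\E|X_1|^\alpha/m_1$, the variable $\widehat S_N=S_N/(N\sigma^2)^{1/(4-2q)}$ converges in law to $\theta$.

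{\rm(b)} For every bounded $R>0$ independent of $\theta$, such a sequence exists with marginal law that of $R\theta$. For it, the total variation distance satisfies}
\[
d_{\rm TV}(\widehat S_N,\theta)\le\frac{\sqrt{\mathrm{Var}\,R^\alpha}}{\E R^\alpha}\,\frac1{\sqrt N}.
\]

{\it Proof.} (a) Since $\Lambda_{X_1}(\xi)=1-\sigma^2\xi^2/2+O(\xi^4)$, we have
\[
\Lambda_{\widehat S_N}(\xi)=\Lambda_{X_1}\bigl(\xi/\sqrt{N\sigma^2}\bigr)^N\longrightarrow e^{-\xi^2/2}
\]
locally uniformly in $\mathbb{C}$. The Taylor coefficients converge, so $\E|\widehat S_N|^{\alpha k}\to m_k$ for all $k$. As $|\theta|^\alpha$ is bounded, the method of moments gives $|\widehat S_N|^\alpha\to|\theta|^\alpha$ in law. Symmetry completes the proof.

(b) Let $[-\ell,\ell]$ be the support of $\theta$. Let $\Omega$ be a planar vector with density proportional to $(\ell^2-|x|^2)^{b-1/2}$ on the disc $|x|<\ell$. Integrating out one coordinate shows that its projection on any axis has the law of $\theta$. Let $R_1,R_2,\dots$ be independent copies of $R$, independent of $\Omega$, and put $L_N=(R_1^\alpha+\dots+R_N^\alpha)^{1/\alpha}$. Since $\alpha\ge1$,
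\[
|L_{N-1}-R_N|\le L_N\le L_{N-1}+R_N .
\]
We can thus choose planar vectors $v_N$, measurable functions of $R_1,\dots,R_N$, with $|v_N|=R_N$ and $|v_1+\dots+v_N|=L_N$. Set $X_j=\Omega\cdot v_j$. Conditioning on the $R_j$ shows that $X_j$ has the law of $R\theta$, and that $S_N$ has the law of $L_N\theta$ with independent factors. Hence
\[
\Lambda_{S_N}(\xi)=\E e^{-\xi^2L_N^\alpha/2}=\bigl(\E e^{-\xi^2R^\alpha/2}\bigr)^N=\Lambda_{X_1}(\xi)^N,
\qquad\sigma^2=\E R^\alpha .
\]
For $t\ge1$, unimodality shows that the density of $t\theta$ is at least $1/t$ times that of $\theta$, so $d_{\rm TV}(t\theta,\theta)\le1-1/t$. Rescaling gives $d_{\rm TV}(t\theta,\theta)\le|1-t|\le|1-t^\alpha|$ for all $t>0$. Therefore $d_{\rm TV}(\widehat S_N,\theta)\le\E|1-L_N^\alpha/(N\sigma^2)|$, and the Cauchy--Schwarz inequality gives the bound. \fin

The composition of radii in (b) is the $\alpha$-convolution of Urbanik \cite{U}. Operations that preserve compactly supported $q$-Gaussians, and their spherical interpretation, appear in \cite{JV,VP2}. Unlike the feedback model of \cite{BO}, this construction has identically distributed summands and the anomalous scaling of \cite{UTS}. However, (\ref{new}) is designed for its purpose, and we claim no physical system that realizes it.\\

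(ix) Let us return to the question of \cite{T}. For $q<1$, $q\ne0$, no missing ingredient can make the MTG and TMNT models $q$-independent, since no nondegenerate identically distributed sequence is. Nor can exact scale invariance lead to a $q$-CLT for $q<1$ with the scaling of \cite{UTS}, because Theorem 4 forces $H=1$. For bounded exchangeable variables, $S_N/N$ converges to the mean of the de Finetti measure. The limit is then a $q$-Gaussian precisely when that mean has been given a $q$-Gaussian law, as in \cite{RST,HTT}. Theorems 1--3 say nothing about $1<q\le2$, and they concern the transform (\ref{F}), not its variants.

\end{document}
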